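\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LIP}{\mathsf{LIP}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the asymptotics for\\ Lipschitz percolation above tilted planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drewitz, Scheutzow and Wilke-Berenguer determined how fast the critical probability for Lipschitz percolation above a tilted plane tends to $1$, both as the dimension grows and as the slope approaches $1$. We give a short, self-contained proof of their theorem, for any number of tilted axes. Both lower bounds come from one weighted union bound, and both upper bounds from one finite-size criterion. The proof needs neither coarse-graining nor results on $\rho$-percolation.
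\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 60K35, 82B43

\noindent\textbf{Keywords:} Lipschitz percolation, random surface, second moment method

\section{Introduction and main results}

Lipschitz percolation asks whether the open sites of a percolation configuration contain the graph of a Lipschitz function. The question goes back to \cite{DDGHS}, and it has applications to the pinning of interfaces \cite{DDS} and to comb percolation \cite{HM}. For surfaces above a horizontal plane in $\Z^{d+1}$, Grimmett and Holroyd \cite{GH} showed that the critical density of closed sites has order $1/d$. Drewitz, Scheutzow and Wilke-Berenguer \cite{DSW} found the corresponding orders for tilted planes. This article gives a simpler proof of their main theorem.

Under $\P_p$, the sites $(x,h)\in\Z^d\times\Z$ are independently \emph{open} with probability $p$ and \emph{closed} with probability $q:=1-p$. We write $|x|$ for the $\ell^1$-norm. A function $F:\Z^d\to\Z$ is \emph{Lipschitz} if $|F(x)-F(y)|\le|x-y|$ for all $x,y$, and it is \emph{open} if every site $(x,F(x))$ is open. For $\alpha\in[0,1)$ and $\eta\in\{-1,0,1\}^d$, the \emph{tilted plane} and the \emph{inverted pyramid} are the graphs of
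\[
x\mapsto\lfloor\alpha\,\eta\cdot x\rfloor
\qquad\text{and}\qquad
x\mapsto\max_{\eta'\in\{-1,0,1\}^d,\ |\eta'|=|\eta|}\lfloor\alpha\,\eta'\cdot x\rfloor .
\]
Let $\LIP^{\alpha,d}_\eta$ be the event that some open Lipschitz function lies strictly above the plane everywhere, and let $\LIP(\nabla^{\alpha,d}_\eta)$ be the same event for the pyramid.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $0\le k\le d$ and $\alpha\in[0,1)$. There is a number $p_L(\alpha,d,k)\in(0,1)$ such that, for every $\eta$ with $|\eta|=k$,
\begin{equation}\label{eq:transition}
\P_p(\LIP^{\alpha,d}_\eta)=\P_p(\LIP(\nabla^{\alpha,d}_\eta))=
\begin{cases}0,&p<p_L(\alpha,d,k),\\ 1,&p>p_L(\alpha,d,k).\end{cases}
\end{equation}
Moreover,
\begin{align}
1-p_L(\alpha,d,k)&\asymp\big(d+k^{\frac1{1-\alpha}}\big)^{-1},&&\text{with constants depending only on }\alpha,\label{eq:d}\\
1-p_L(\alpha,d,k)&\asymp(1-\alpha)^k,&&\text{with constants depending only on }d.\label{eq:alpha}
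\end{align}
In particular, $1-p_L(\alpha,d,d)$ has order $d^{-1/(1-\alpha)}$ as $d\to\infty$, and order $(1-\alpha)^d$ as $\alpha\to1$.
\end{theorem}

The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants. The last sentence of the theorem is the form in which the asymptotics appear in \cite[Theorem 1.1]{DSW}. It concerns planes tilted along all axes, while \eqref{eq:d} and \eqref{eq:alpha} give the order for every $\eta$.

In \cite{DSW} each of the four bounds on $1-p_L$ has its own argument. The lower bounds use a multinomial count of lattice paths for $d\to\infty$, and a coarse-graining into tilted boxes for $\alpha\to1$. The upper bound for $\alpha\to1$ uses a greedy path. The upper bound for $d\to\infty$ uses a coupling with $\rho$-percolation, a continuity result for that model based on the subadditive ergodic theorem, and the high-dimensional asymptotics of Kesten and Su \cite{KS}.

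We use two arguments instead. For the lower bounds we record only the closed sites of a path, and not the route between them. With an exponential weight the resulting sum factorizes over the coordinates, and the two regimes correspond to two values of the weight. This rests on the duality between surfaces and paths from \cite{DDGHS}. It is closest to the branching random walk argument sketched for horizontal planes in \cite[Section 6]{DDGHS}, where the exponential weight is credited to S.~Dereich. Paths with long jumps also appear in \cite{DST}.

For the upper bounds we turn the greedy construction of \cite[Lemma 4.5]{DSW} into a criterion that collects $n$ closed sites at a time. For $\alpha\to1$ we take $n=1$. For $d\to\infty$ we take $n\approx(\log d)^2$ and use the second moment method with two oriented random walks, an idea of Kesten presented in \cite{CD}. These walks are so short that the crudest bound on their meeting probability suffices.

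Section \ref{sec:aux} establishes the phase transition. Section \ref{sec:bounds} states three bounds and deduces Theorem \ref{thm:main} from them, and Section \ref{sec:proofs} proves the bounds. The only outside facts used are the ergodicity of product measures, the Borel--Cantelli lemma, the law of large numbers and Chebyshev's inequality.

\section{Further notation and auxiliary results}\label{sec:aux}

Throughout, we put
\[
s:=\frac1{1-\alpha}\ge1\qquad\text{and}\qquad H(x,h):=h-\alpha\,\eta\cdot x .
\]
The function $H$ is linear, and a site $u$ lies strictly above the tilted plane if and only if $H(u)>0$. The following soft argument is that of \cite[Section 2]{DSW}.

\begin{proposition}\label{prop:soft}
There is a number $p_L(\alpha,d,k)\in[0,1]$ for which \eqref{eq:transition} holds whenever $|\eta|=k$. With $q_L:=1-p_L$,
\begin{equation}\label{eq:flat}
q_L(\alpha,d,k)\le q_L(0,d,d).
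\end{equation}
\end{proposition}

\begin{proof}
Shifting configurations up by one unit preserves $\P_p$ and maps $\LIP^{\alpha,d}_\eta$ into itself. This event is therefore invariant up to a null set, so it has probability $0$ or $1$ by ergodicity. The probability is nondecreasing in $p$ because the event is increasing. By permuting and reflecting coordinates, we see that it depends on $\eta$ only through $|\eta|$.

A maximum of finitely many open Lipschitz functions is open and Lipschitz. Hence $\LIP(\nabla^{\alpha,d}_\eta)=\bigcap_{|\eta'|=k}\LIP^{\alpha,d}_{\eta'}$, and \eqref{eq:transition} follows. Finally, the function defining the pyramid is nonnegative, since $\eta$ and $-\eta$ both occur in the maximum. A surface above the pyramid is thus above the horizontal plane, which gives \eqref{eq:flat}.
\end{proof}

\section{Bounds on the critical probabilities}\label{sec:bounds}

\subsection{Lower bounds for $q_L(\alpha,d,k)$}

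\begin{proposition}[General lower bound]\label{prop:lower}
For $0\le k\le d$, $\alpha\in[0,1)$ and every $t\in(0,1)$,
\begin{equation}\label{eq:lower}
q_L(\alpha,d,k)\ge t\,(1-t^{1-\alpha})^k(1-t)^{2d-k}.
\end{equation}
\end{proposition}

Two values of $t$ will be needed. For $t=(2d+(2k)^s)^{-1}$ we have $kt^{1-\alpha}\le\frac12$ and $dt\le\frac12$, so Bernoulli's inequality gives $(1-t^{1-\alpha})^k\ge\frac12$ and $(1-t)^{d}\ge\frac12$. For $t=\frac12$ we have $1-t^{1-\alpha}\ge(1-\alpha)/2$ by concavity. Therefore
\begin{equation}\label{eq:twolower}
q_L(\alpha,d,k)\ge\frac1{8\,(2d+(2k)^s)}
\qquad\text{and}\qquad
q_L(\alpha,d,k)\ge2^{-2d-1}(1-\alpha)^k .
\end{equation}

\subsection{Upper bounds for $q_L(\alpha,d,k)$}

\begin{proposition}[General upper bound]\label{prop:upperalpha}
For $1\le k\le d$ and $\alpha\in[0,1)$,
\[
q_L(\alpha,d,k)\le\min\big\{2^{-1/2},\ 4^k\,k!\,(1-\alpha)^k\big\}.
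\]
\end{proposition}

\begin{proposition}[Many tilted axes]\label{prop:upperd}
For $\alpha\in[0,1)$ and $C>\lceil s\rceil!$ there is $k_0=k_0(\alpha,C)$ such that
\[
q_L(\alpha,d,k)\le Ck^{-s}\qquad\text{whenever }d\ge k\ge k_0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:soft} gives \eqref{eq:transition}. By \eqref{eq:twolower}, \eqref{eq:flat} and Proposition \ref{prop:upperalpha} we have $0<q_L(\alpha,d,k)\le2^{-1/2}$, so the transition is nontrivial. The lower bounds in \eqref{eq:d} and \eqref{eq:alpha} follow from \eqref{eq:twolower}. The upper bound in \eqref{eq:alpha} is trivial for $k=0$ and follows from Proposition \ref{prop:upperalpha} otherwise.

Since $q_L\le1$, Proposition \ref{prop:upperd} yields a constant $K(\alpha)$ with $k^sq_L(\alpha,d,k)\le K(\alpha)$ for all $d$ and $k$. By \eqref{eq:flat}, also $d\,q_L(\alpha,d,k)\le d\,q_L(0,d,d)\le K(0)$. Adding these two inequalities gives the upper bound in \eqref{eq:d}.
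\end{proof}

\begin{remark}
Theorem \ref{thm:main} makes no claim about prefactors, but the constants compare as follows. For $\alpha>0$, taking $t=(s/d)^s$ in \eqref{eq:lower} gives $\liminf_{d\to\infty}d^sq_L(\alpha,d,d)\ge(s/e)^s$, where \cite[Proposition 3.2]{DSW} has $1/(4s)$. For $\alpha=0$, taking $t=1/(2d+1)$ gives $q_L\ge1/(e(2d+1))$, which improves the bound $1/(8d)$ of \cite{GH} when $d\ge2$. On the other hand, \cite[Proposition 3.6]{DSW} has a smaller upper constant than $\lceil s\rceil!$ when $\alpha>0$, and \cite[Proposition 3.5]{DSW} identifies the prefactor for $d=1$. These two refinements are not reproved here.
\end{remark}

\section{Proofs}\label{sec:proofs}

Both halves of the proof are guided by one observation. If an open Lipschitz function satisfies $F(x)\le h$ and the site $(x,h)$ is closed, then $F(x)\le h-1$, and hence $F(x+y)\le h+|y|-1$ for all $y$.

\subsection{Lower bounds for $q_L(\alpha,d,k)$}

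\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $D:=\{(y,|y|-1):y\in\Z^d\}$. Then
\[
S:=\sum_{v\in D}t^{H(v)}=\frac1t\prod_{i=1}^d\sum_{m\in\Z}t^{|m|-\alpha\eta_im}
\le\frac1{t\,(1-t^{1-\alpha})^k(1-t)^{2d-k}},
\]
because the $i$-th sum is at most $\sum_{a,b\ge0}t^{(1-\alpha|\eta_i|)a+b}$. So it suffices to show that $\P_p(\LIP^{\alpha,d}_\eta)=1$ whenever $qS<1$.

Call a sequence of sites $u_0,\dots,u_n$, with $n\ge0$, a \emph{chain} if its increments lie in $D$, the sites $u_0,\dots,u_{n-1}$ are closed, and $H(u_n)\le0$. Let $B$ be the set of starting points of chains. A shortest chain from a given site has no repeated sites, and its endpoint satisfies $t^{H(u_n)}\ge1$. A union bound therefore gives
\begin{equation}\label{eq:union}
\P_p(u\in B)\le\sum_{n\ge0}q^n\sum_{v_1,\dots,v_n\in D}t^{H(u+v_1+\dots+v_n)}=\frac{t^{H(u)}}{1-qS}.
\end{equation}
Now define
\[
F(x):=\sup_{(y,h)\in B}\big(h+1-|y-x|\big)=\sup\big\{m\in\Z:\ (x,m)+D\text{ meets }B\big\}.
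\]
By \eqref{eq:union}, the set $(0,m)+D$ meets $B$ with probability at most $t^mS/(1-qS)$. Hence $F(0)<\infty$ almost surely, by the Borel--Cantelli lemma. As a supremum of Lipschitz functions, $F$ is then finite everywhere and Lipschitz.

If $(x,h)\in B$, then $F(x)>h$. Since $B$ contains the tilted plane, $F$ lies strictly above that plane. It also follows that $(x,F(x))\notin B$. However, $(x,F(x))+D$ meets $B$, so if $(x,F(x))$ were closed, it would start a chain. Thus $F$ is open.
\end{proof}

\subsection{Upper bounds for $q_L(\alpha,d,k)$}

Let $k\ge1$. By Proposition \ref{prop:soft} we may take $\eta=e_1+\dots+e_k$, where $e_1,\dots,e_d$ is the standard basis of $\Z^d$. We identify $\N_0^k$ with $\N_0^k\times\{0\}^{d-k}$ and order it coordinatewise. For integers $n,R\ge1$, let $A(n,R)$ be the event that there are points $x_1\le\dots\le x_n$ in $\N_0^k$, not necessarily distinct, such that $|x_n|<R$ and
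\begin{equation}\label{eq:ladder}
(x_j,|x_j|-j+1)\text{ is closed for }j=1,\dots,n.
\end{equation}

\begin{lemma}[Finite-size criterion]\label{lem:criterion}
If $\P_p(A(n,R))>(1-\alpha)R/n$ for some $n$ and $R$, then $\P_p(\LIP^{\alpha,d}_\eta)=0$, and so $q_L(\alpha,d,k)\le q$.
\end{lemma}

\begin{proof}
Write $A=A(n,R)$. On $A$, take the lexicographically first sequence witnessing the event, and set $Y:=x_n+(R-|x_n|)e_1$. Off $A$, set $Y:=Re_1$. In both cases $\eta\cdot Y=|Y|=R$. The random vector
\[
V:=(Y,\ R-n\mathbf 1_A)
\]
depends only on the sites $(x,h)$ with $0\le\eta\cdot x<R$. By assumption, $H(V)=(1-\alpha)R-n\mathbf 1_A$ has negative mean.

Say that $F$ \emph{passes below} $(x,h)$ if $F(x)\le h$. We claim that an open Lipschitz function $F$ which passes below the origin also passes below $V$. Off $A$, this is the Lipschitz property. On $A$, put $x_0=0$. If $F(x_{j-1})\le|x_{j-1}|-(j-1)$, then $F(x_j)\le|x_j|-j+1$, because $|x_j-x_{j-1}|=|x_j|-|x_{j-1}|$. Equality is excluded by \eqref{eq:ladder}. By induction $F(x_n)\le|x_n|-n$, and so $F(Y)\le R-n$, as claimed.

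Fix $h\in\Z$ and let $W_0=(0,h)$. Let $W_{i+1}-W_i$ be the vector $V$ computed in the configuration seen from $W_i$. This increment examines only the slab $iR\le\eta\cdot x<(i+1)R$, while $W_0,\dots,W_i$ are determined by the earlier slabs. The increments are therefore independent copies of $V$, and $H(W_i)\to-\infty$ almost surely by the law of large numbers. By the claim, every open Lipschitz function with $F(0)=h$ passes below all the $W_i$, so it does not stay above the plane. A union over $h\in\Z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upperalpha}]
Since $\P_p(A(2,1))=q^2$, Lemma \ref{lem:criterion} applies whenever $q^2>\frac12$. This gives the first bound.

For the second, let $q=k!\,(4/s)^k$. We may assume that $q<1$. Then $s>4$, and $R:=\lfloor s/2\rfloor\ge s/4$. The number of $x\in\N_0^k$ with $|x|<R$ is $\binom{R-1+k}{k}\ge R^k/k!\ge1/q$. Hence
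\[
\P_p(A(1,R))\ge1-(1-q)^{1/q}\ge1-e^{-1}>\tfrac12\ge(1-\alpha)R,
\]
and Lemma \ref{lem:criterion} applies again.
\end{proof}

It remains to verify the criterion when $k$ is large. We look for closed sites along an oriented path, at an average spacing $\sigma$ slightly smaller than $s$. One extra step at the start of the path will gain a factor $1/k$ in the variance.

\begin{proof}[Proof of Proposition \ref{prop:upperd}]
All asymptotic notation below refers to $k\to\infty$ with $\alpha$ and $C$ fixed; nothing depends on $d$. Let $q=Ck^{-s}$ and $r=\lceil s\rceil$, and set
\[
n:=\lceil(\log k)^2\rceil,\qquad\sigma:=s-\frac4n,\qquad
\ell_j:=\lceil j\sigma\rceil+1\quad(0\le j\le n),\qquad R:=\ell_n+1.
\]
Take $k$ so large that $q<1$ and $\sigma>0$. Then $0\le\ell_j-\ell_{j-1}\le r$, and $k^{-\sigma}=(1+o(1))k^{-s}$. Also $R<n\sigma+3=ns-1$, so $(1-\alpha)R/n<1-1/(sn)$. By Lemma \ref{lem:criterion}, it suffices to prove
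\begin{equation}\label{eq:goal}
\P_p(A(n,R)^c)=o(1/n).
\end{equation}

Under an auxiliary measure $\mathbf P$, let $X$ and $X'$ be independent random walks from $0$ whose steps are uniform on $\{e_1,\dots,e_k\}$. Define a function of the configuration by
\[
Z:=q^{-n}\,\mathbf P\big((X_{\ell_j},\ell_j-j+1)\text{ is closed for }j=1,\dots,n\big).
\]
Since $|X_\ell|=\ell$, we have $Z=0$ off $A(n,R)$. The site $(x,h)=(X_{\ell_j},\ell_j-j+1)$ determines its index, namely $j=|x|-h+1$. So one walk specifies $n$ distinct sites, and $\E_pZ=1$. The two walks together specify $2n-\#I$ distinct sites, where $I:=\{1\le j\le n:X_{\ell_j}=X'_{\ell_j}\}$. Consequently,
\begin{equation}\label{eq:variance}
\Var_pZ=\mathbf E\big[q^{-\#I}\big]-1\le\sum_{\emptyset\ne J\subseteq\{1,\dots,n\}}q^{-\#J}\,\mathbf P(J\subseteq I).
\end{equation}

Fix $J=\{j_1<\dots<j_a\}$, and let $m_i:=j_i-j_{i-1}$ be its gaps, with $j_0:=0$. If $J\subseteq I$, the two walks have equal increments over each of the time intervals
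\[
[0,\ell_{j_1}],\quad[\ell_{j_1},\ell_{j_2}],\quad\dots,\quad[\ell_{j_{a-1}},\ell_{j_a}].
\]
These $a$ events are independent. For an interval of length $\ell$ the probability is at most $\ell!\,k^{-\ell}$, because the steps of $X'$ must be a permutation of those of $X$. The first interval has length at most $\min\{rm_1+1,R\}$, so its factorial is at most $R\,(rm_1)!$. For $i\ge2$, the $i$-th interval has length at most $rm_i$. The total length is $\ell_{j_a}\ge1+\sigma(m_1+\dots+m_a)$. Therefore
\[
\mathbf P(J\subseteq I)\le\frac Rk\prod_{i=1}^a(rm_i)!\,k^{-\sigma m_i}.
\]
Since $J$ is determined by its gaps, \eqref{eq:variance} gives
\[
\Var_pZ\le\frac Rk\sum_{a\ge1}\kappa^a,\qquad\text{where}\qquad
\kappa:=\frac1q\sum_{m=1}^n(rm)!\,k^{-\sigma m}.
\]
The contribution of $m=1$ to $\kappa$ tends to $r!/C$. For $m\le n$ we have $(rm)!\,k^{-\sigma m}\le b^m$, where $b:=(rn)^rk^{-\sigma}\to0$. Hence the terms with $m\ge2$ contribute at most $q^{-1}b^2/(1-b)=O(n^{2r}k^{-s})=o(1)$. Thus $\kappa\to r!/C<1$, and Chebyshev's inequality yields
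\[
\P_p(A(n,R)^c)\le\P_p(Z=0)\le\Var_pZ=O(n/k)=o(1/n).
\]
This is \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{DDGHS10}

\bibitem[CD83]{CD}
J.~T. Cox and R.~Durrett.
Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas.
\emph{Math. Proc. Cambridge Philos. Soc.} 93 (1983), 151--162.

\bibitem[DDGHS10]{DDGHS}
N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd and M.~Scheutzow.
Lipschitz percolation.
\emph{Electron. Commun. Probab.} 15 (2010), 14--21. Numbering refers to arXiv:0911.3384.

\bibitem[DDS11]{DDS}
N.~Dirr, P.~W. Dondl and M.~Scheutzow.
Pinning of interfaces in random media.
\emph{Interfaces Free Bound.} 13 (2011), 411--421.

\bibitem[DST12]{DST}
P.~W. Dondl, M.~Scheutzow and S.~Throm.
Pinning of interfaces in a random elastic medium and logarithmic lattice embeddings in percolation.
arXiv:1201.4836, 2012.

\bibitem[DSW15]{DSW}
A.~Drewitz, M.~Scheutzow and M.~Wilke-Berenguer.
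Asymptotics for Lipschitz percolation above tilted planes.
\emph{Electron. J. Probab.} 20 (2015), 1--23. Numbering refers to arXiv:1504.05405.

\bibitem[GH12]{GH}
G.~R. Grimmett and A.~E. Holroyd.
Geometry of Lipschitz percolation.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012), 309--326.

\bibitem[HM12]{HM}
A.~E. Holroyd and J.~Martin.
Stochastic domination and comb percolation.
arXiv:1201.6373, 2012.

\bibitem[KS00]{KS}
H.~Kesten and Z.-G. Su.
Asymptotic behavior of the critical probability for $\rho$-percolation in high dimensions.
\emph{Probab. Theory Related Fields} 117 (2000), 419--447.

\end{thebibliography}

\end{document}
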